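\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.75]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\overline M}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{F-ample divisors need not be movable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The F-conjecture, recently disproved by Alexeev, predicted that a divisor on $\M_{0,n}$ of positive degree on all one-dimensional boundary strata is ample. We prove that in every positive characteristic it fails already in codimension one: such a divisor can be big and have a boundary divisor as a fixed component of all its multiples. Thus the cone of F-nef divisors is not contained in the movable cone. We also give an effectivity criterion, valid in any characteristic, for divisors defined by distance functions.
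\end{abstract}

\maketitle

\section{Introduction}

Mumford asked which line bundles on the moduli space of stable curves are ample. We study how much positivity is left in the answer that was long expected. Call a divisor on $\M_{0,n}$ \emph{F-nef}, respectively \emph{F-ample}, if its degree on every one-dimensional boundary stratum (F-curve) is non-negative, respectively positive. In genus $0$ the expected answer was:

\begin{conjecture}[{F-conjecture \cite[Conjecture (0.2)]{GKM}}]\label{CF}
Every F-ample divisor on $\M_{0,n}$ is ample.
\end{conjecture}

This holds for $n\le 7$ by Keel and McKernan \cite{KM} and for $n=8$ by Fedorchuk and Mellit \cite{FM}, who also showed that the conjecture for all $n$ is equivalent to its symmetric version. Pixton \cite{Pix} found an F-nef divisor on $\M_{0,12}$ that is not an effective combination of boundary divisors, but his divisor is base point free. Alexeev has now disproved Conjecture \ref{CF}. He does so in characteristic $0$ for very large $n$ \cite{Ale0}, and in every positive characteristic by explicit examples, the smallest having $n=17$ \cite{Alep}.

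These counterexamples exhibit a curve of negative degree. They leave room for a birational form of the conjecture, in which an F-ample divisor is allowed a base locus of codimension at least two. We say that a prime divisor $\Delta$ is \emph{fixed} for a $\QQ$-divisor $D$ if it lies in the support of every effective $\QQ$-divisor that is $\QQ$-linearly equivalent to $D$. There are two successive weakenings of Conjecture \ref{CF}:

\begin{question}[F-conjecture in codimension one]\label{Qmov}
Is every F-ample divisor on $\M_{0,n}$ movable, that is, without fixed prime divisors?
\end{question}

\begin{question}[F-conjecture at the generic point]\label{Qeff}
Is every F-ample divisor on $\M_{0,n}$ big?
\end{question}

Our main result answers Question \ref{Qmov} negatively in every positive characteristic.

\begin{thm}\label{T:main}
Over an algebraically closed field of characteristic $p>0$, for every $n\ge 2^{41}\log p$ there is a big F-ample divisor on $\M_{0,n}$ for which some boundary divisor is fixed. It can be chosen outside the closure of the movable cone.
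\end{thm}

In particular, F-curves can lie in the stable base locus of a divisor that is positive on all of them. By the symmetrization theorem of Fedorchuk and Mellit, this happens for symmetric divisors as well:

\begin{cor}\label{C:sym}
In every positive characteristic there are an integer $N$ and an $S_N$-invariant F-ample divisor on $\M_{0,N}$ whose stable base locus contains an F-curve.
\end{cor}

Our second result supplies the bigness in Theorem \ref{T:main}. Put $\mu(I)=|I|/n$ for $I\subset[n]$. The divisor $D(h)$ attached to a symmetric set function $h$ is defined in \eqref{E:Dh}.

\begin{thm}\label{T:eff}
Let $n$ be even, let $r>0$, and let $\mathcal X$ be a family of subsets of $[n]$ with $(n+1)^2|\mathcal X|<e^{r^2n/2}$. Suppose that $h$ is symmetric, that $h(\{i\})=1/n$ for all $i$, and that for all $I$
\[
h(I)\ \ge\ \min\bigl\{\mu(I),\ \mu(I^c),\ r+\mu(I\sd X),\ r+\mu(I^c\sd X)\ \bigm|\ X\in\mathcal X\bigr\}.
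\]
Then $D(h)$ is $\QQ$-linearly equivalent to an effective divisor, in any characteristic.
\end{thm}

So a distance function with equal weights and with radii bounded below needs exponentially many centers to give a negative answer to Question \ref{Qeff}. We do not settle that question. Nor do we settle Question \ref{Qmov} in characteristic $0$: the number of points in our construction grows with $p$.

\subsection*{Method and earlier work}
We construct an F-nef divisor $D$ that is trivial on a boundary divisor $\Delta_A$. Sections of multiples of $D$ are $SL_2$-invariant polynomials, and such a section vanishes on $\Delta_A$ as soon as the polynomial vanishes at a single point. We then find a curve through this point along which all these polynomials vanish to high order.

The use of distance functions is Alexeev's \cite[\S2.5]{Alep}. So is the idea of centering one at nearly balanced blocks with radius $n/4$ and then lowering the radius \cite[\S8]{Alep}. He also announces a bound logarithmic in $p$ for the failure of Conjecture \ref{CF} when $p$ is large \cite[Remark 1.4]{Alep}. Our function is a variant of his. We lower the radius by a fixed fraction of $n$, which allows us to leave one block $A$ unlowered. The description of sections by invariants is classical (see \cite{MS}), and the count of zeros in Proposition \ref{P:mult} is the usual one in the method of multiplicities \cite{DKSS}. We use no result of \cite{Ale0,Alep}.

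\section{Generalities}

We work over an algebraically closed field $k$. Until \S\ref{S:odd}, the integer $n\ge6$ is even. We write $I^c=[n]\setminus I$, and $XY$ for the union of disjoint sets $X$ and $Y$.

\subsection{Divisor classes and F-nef functions}
A function $h$ from subsets of $[n]$ to $\QQ$ is \emph{symmetric} if $h(I)=h(I^c)$ and $h(\varnothing)=0$. It is \emph{Lipschitz} if $|h(I)-h(J)|\le\mu(I\sd J)$. For symmetric $h$ set
\begin{equation}\label{E:Dh}
D(h)=\sum h(I)\,\Delta_I-\sum_{i=1}^n h(\{i\})\,\psi_i ,
\end{equation}
where the first sum runs once over each boundary divisor $\Delta_I=\Delta_{I^c}$. The sign is opposite to that of \cite{FM}. By \cite[\S2.3]{FM}, the divisor $D(h)$ is F-nef if and only if
\begin{equation}\label{E:F}
h(XY)+h(XZ)+h(XW)\ \ge\ h(X)+h(Y)+h(Z)+h(W)
\end{equation}
for every partition $[n]=X\sqcup Y\sqcup Z\sqcup W$ into non-empty parts.

Keel's relations say that $D(c_{ij})=0$, where $c_{ij}(I)=1$ if $I$ separates $i$ from $j$, and $c_{ij}(I)=0$ otherwise. The class $\kappa=\sum\psi_i-\sum\Delta_I$ is ample and has degree $1$ on each F-curve. For $I\ne\varnothing,[n]$ put
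\begin{equation}\label{E:g}
g(I)=\frac{|I|\,|I^c|-2}{n(n-3)},\qquad\text{so that}\qquad D(g)=\frac{2}{n(n-3)}\,\kappa .
\end{equation}
We have $0\le g\le 1/2$, and $g(I)=\mu(I)$ for $|I|\le2$.

\subsection{Effective divisors and invariants}
An \emph{invariant of weight} $m\ge1$ is a non-zero polynomial $P\in k[x_1,\dots,x_n]$ such that
\begin{equation}\label{E:inv}
P\Bigl(\frac{ax_1+b}{cx_1+d},\dots,\frac{ax_n+b}{cx_n+d}\Bigr)\prod_{i=1}^n(cx_i+d)^m=P(x_1,\dots,x_n)
\quad\text{whenever } ad-bc=1 .
\end{equation}
Such a $P$ is translation invariant and homogeneous of degree $mn/2$. Its set of exponent vectors is preserved by $(a_i)\mapsto(m-a_i)$, so all exponents are at most $m$. Let $\ord_IP$ be the least total degree in the variables $x_i$, $i\in I$, of a monomial of $P$. We set
\[
h_P(I)=\mu(I)-\frac{2}{mn}\ord_IP .
\]

\begin{lemma}\label{L:hP}
The function $h_P$ is symmetric and Lipschitz. If $|I|=n/2$ and the point $z\in k^n$ takes one value on $I$ and a different value on $I^c$, then
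\[
\mult_zP=mn\bigl(\tfrac12-h_P(I)\bigr).
\]
\end{lemma}

\begin{proof}
By the symmetry of the exponents, the greatest degree of a monomial in the variables indexed by $I$ is $m|I|-\ord_IP$. Hence $\ord_{I^c}P=mn/2-m|I|+\ord_IP$, which says that $h_P(I^c)=h_P(I)$. The Lipschitz property follows from $0\le\ord_{I\cup\{i\}}P-\ord_IP\le m$.

For the last claim, view $P$ as a form on $(\mathbb P^1)^n$ and move the two values to $0$ and $\infty$. Use the local coordinates $x_i$ for $i\in I$ and $1/x_j$ for $j\notin I$. Since $|I|=n/2$, each monomial of the local equation has the same degree in the two groups of coordinates. The multiplicity is therefore $2\ord_IP$.
\end{proof}

\begin{lemma}\label{L:sections}
Let $h$ be symmetric with $h(\{i\})=1/n$ for all $i$.
\begin{enumerate}
\item If $h_P\le h$ for some invariant $P$, then $D(h)$ is $\QQ$-linearly equivalent to an effective divisor.
\item Suppose that $h(I)\le 2/n$ whenever $|I|=2$. Then for every effective $E\sim_\QQ D(h)$ there is an invariant $P$ such that the coefficient of each $\Delta_I$ in $E$ is $h(I)-h_P(I)$.
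\end{enumerate}
\end{lemma}

\begin{proof}
Let $P_0=(x_1-x_2)(x_3-x_4)\cdots(x_{n-1}-x_n)$. Then $nh_{P_0}=c_{12}+c_{34}+\cdots+c_{n-1,n}$, so $D(h)$ is represented by
\[
G=\sum\bigl(h(I)-h_{P_0}(I)\bigr)\Delta_I .
\]
For general $x$, replacing $x_i$ by $sx_i$ for all $i\in I$ gives an arc that meets $\Delta_I$ transversally at a general point when $s=0$. The order of vanishing in $s$ extends $\ord_I$ to rational functions. Thus for an invariant $P$ of weight $m$, the regular function $\varphi=P/P_0^m$ on $M_{0,n}$ has order $\ord_IP-m\ord_IP_0$ along $\Delta_I$. It follows that the coefficient of $\Delta_I$ in
\begin{equation}\label{E:E}
G+\frac2{mn}\operatorname{div}\varphi
\end{equation}
is $h(I)-h_P(I)$. This proves (1).

In (2), we can write $E$ in the form \eqref{E:E} for some $m$ and some non-zero regular function $\varphi$ on $M_{0,n}$. The rational function $P=\varphi P_0^m$ satisfies \eqref{E:inv}, and the same formula for the coefficients holds. Its only possible poles on $k^n$ are the hyperplanes $x_i=x_j$. By translation invariance, its order along such a hyperplane is $\ord_{\{i,j\}}P$. This is non-negative because $h_P(\{i,j\})\le h(\{i,j\})\le2/n$. So $P$ is a polynomial.
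\end{proof}

\section{Halves, quarters, and an F-nef function}\label{S:function}

This section is purely combinatorial. We fix
\[
\eps=2^{-11},\qquad \delta=2^{-13}.
\]

\begin{defn}
A list $A,B_1,\dots,B_L$ of subsets of $[n]$ of size $n/2$ is \emph{almost independent} if the following holds. Whenever we take $j\le6$ different entries of the list and replace some of them by their complements, the intersection has measure $\mu$ within $\delta$ of $2^{-j}$.
\end{defn}

Fix such a list. The sets $B_i$ and $B_i^c$ are called \emph{halves}. Note that $A$ and $A^c$ are not halves. A \emph{quarter} is the intersection of two halves that are neither equal nor complementary. We will use repeatedly:
\begin{equation}\label{E:thick}
\parbox{0.8\textwidth}{An intersection of at most six halves is empty if two of them are complementary, and has measure greater than $18\eps$ otherwise.}
\end{equation}
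In particular, a quarter determines its two halves.

For a set $\cA$ of quarters, let $U(\cA)$ be their union. For a half $B$ and a subset $I\subset[n]$, define
\begin{align*}
\beta_B(I)&=\tfrac14-\eps+\mu(I\sd B),\\
\rho_\cA(I)&=\mu(U(\cA))-2\eps|\cA|+\mu(I\sd U(\cA))
=\mu(I)+2\mu(U(\cA)\setminus I)-2\eps|\cA| .
\end{align*}
Our function is
\begin{equation}\label{E:h}
h(I)=\min\bigl\{\beta_B(I),\ \rho_\cA(I),\ \rho_\cA(I^c)\ \bigm|\ B\text{ a half},\ |\cA|\le6\bigr\}.
\end{equation}
It is Lipschitz, and $h(I)=h(I^c)$. Taking $\cA=\varnothing$ gives $h(I)\le\min(\mu(I),\mu(I^c))$.

\begin{prop}\label{P:Fnef}
The function $h$ satisfies \eqref{E:F}. Moreover, $h(B_i)\le\frac14-\eps$ for all $i$, and $h(I)=\mu(I)$ whenever $I\subset A$ or $I\subset A^c$.
\end{prop}

In particular $h(\varnothing)=0$, $h(\{i\})=1/n$ and $h(A)=1/2$.

\subsection{Key lemmas}

The first lemma shows that the bound on $|\cA|$ in \eqref{E:h} can be tripled without changing $h$.

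\begin{lemma}\label{L:large}
If $|\cA|\le18$, then $h(I)\le\rho_\cA(I)$ for all $I$.
\end{lemma}

\begin{proof}
We may assume $|\cA|\ge7$. Regard $\cA$ as the edge set of a graph whose vertices are the halves. A path or cycle with $e$ edges has at least $e/3$ pairwise disjoint edges. So the graph has either three edges at one vertex or three pairwise disjoint edges. Let $U'$ be the union of these three quarters.

If they share the half $B$, then $U'\subset B$ and $\mu(B\setminus U')\le\frac1{16}+\delta$. Thus $\mu(U')\ge\frac7{16}-\delta$ and $h(U')\le\beta_B(U')\le\frac5{16}+\delta$. If the edges are disjoint, any two of the quarters meet in measure at most $\frac1{16}+\delta$. Thus $\mu(U')\ge\frac9{16}-6\delta$, while $h(U')\le1-\mu(U')$.

In both cases $h(U')\le\mu(U')-36\eps$. Therefore
\[
h(I)\le h(U')+\mu(I\sd U')\le\mu(I)+2\mu(U'\setminus I)-36\eps\le\rho_\cA(I).\qedhere
\]
\end{proof}

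\begin{lemma}\label{L:key}
Let $B$ be a half, let $\cA$ be a set of at most $12$ quarters each of which meets $B$, and let $U=U(\cA)$. Then for all $I$,
\[
h(I)\le\beta_B(I)+2\mu(U\cap B\cap I)-2\eps|\cA| .
\]
\end{lemma}

\begin{proof}
This is clear if $\cA$ is empty. Since $\mu(I\sd B)=\mu(I)-\frac12+2\mu(B\setminus I)$, the right side equals
\begin{equation}\label{E:key}
\mu(I)+2\mu\bigl((B\setminus U)\setminus I\bigr)+\Bigl(2\mu(U\cap B)-\tfrac14\Bigr)-\eps-2\eps|\cA| .
\end{equation}
Suppose that $|\cA|\ge2$, or that some member of $\cA$ lies in $B$. Then $\mu(U\cap B)\ge\frac3{16}-3\delta$. The bracket exceeds $25\eps$, and \eqref{E:key} is at least $\mu(I)\ge h(I)$.

Otherwise $U=B'\cap B''$, where neither $B'$ nor $B''$ is $B$ or $B^c$. The bracket is then at least $-2\delta>-\eps$. The set $B\setminus U$ is the union of the two quarters in $\cA'=\{B\setminus B',\,B\setminus B''\}$. So \eqref{E:key} is at least $\rho_{\cA'}(I)\ge h(I)$.
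\end{proof}

\subsection{Proof of Proposition \ref{P:Fnef}}

Clearly $h(B_i)\le\frac14-\eps$. Every half is at distance at least $\frac12-2\delta$ from $A$, and every quarter meets both $A$ and $A^c$ in measure at least $\frac18-\delta$. Hence $h(A)=\frac12$. For $I\subset A$, the Lipschitz property gives $h(I)\ge\frac12-\mu(A\setminus I)=\mu(I)$, so equality holds. The same applies to $A^c$.

To prove \eqref{E:F}, denote its left side by $\Lambda$ and its right side by $R$. Note that $R\le1$. Each term of $\Lambda$ corresponds to a splitting of the four parts into two pairs. Its value is attained either by some $\beta_B$, or by some $\rho_\cA$ with $|\cA|\le6$ evaluated on one side of the splitting. Make such a choice for each term. We distinguish cases by the number of terms of the first kind, and rename the parts as needed. We write $U=U(\cA)$, $U_1=U(\cA_1)$, and so on.

\subsubsection*{Case 1: three halves}
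Here $\Lambda=\beta_B(XY)+\beta_{B'}(XZ)+\beta_{B''}(XW)$. Each point lies in an odd number of the sets $XY$, $XZ$, $XW$. The points lying in an even number of $B$, $B'$, $B''$ form either a half or a disjoint union of four non-empty triple intersections of halves. So they have measure at least $\frac12-4\delta$, and
\[
\Lambda\ge\tfrac34-3\eps+\tfrac12-4\delta>1 .
\]

\subsubsection*{Case 2: two halves}
Here $\Lambda=\beta_B(XY)+\beta_{B'}(XZ)+\rho_\cA(YZ)$.

If $B'=B^c$, then each point of $XW$ lies in $XY\sd B$ or in $XZ\sd B'$. Thus $\Lambda\ge\frac32-14\eps>1$.

If $B'=B$, then $\mu(XY\sd B)+\mu(XZ\sd B)=\mu(X\sd B)+\mu(W\sd B^c)$. Hence
\[
\Lambda=\beta_B(X)+\beta_{B^c}(W)+\mu(Y)+\mu(Z)+2\mu(U\cap X)+2\mu(U\cap W)-2\eps|\cA| .
\]
Apply Lemma \ref{L:key} to $X$, the half $B$, and the members of $\cA$ that meet $B$. Apply it also to $W$, the half $B^c$, and the other members of $\cA$. This gives $\Lambda\ge R$.

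Otherwise we have four quarters
\[
Q_X=B\cap B',\quad Q_Y=B\setminus B',\quad Q_Z=B'\setminus B,\quad Q_W=(B\cup B')^c .
\]
Counting the contribution of each point gives
\[
\Lambda=\tfrac12-2\eps+\mu(Q_Y)+\mu(Q_Z)+2\sigma-2\eps|\cA|\ \ge\ 1-3\eps+2\sigma-2\eps|\cA| ,
\]
where
\[
\sigma=\mu(Q_X\setminus X)+\mu(Q_W\setminus W)+\mu(Q_Y\cap Z)+\mu(Q_Z\cap Y)+\mu(U\setminus YZ).
\]
We have $\sigma\ge\mu(U\cap Q_X)$ and $\sigma\ge\mu(U\cap Q_W)$. If $U$ meets $Q_X$ or $Q_W$, then $\sigma>18\eps$ by \eqref{E:thick}, and $\Lambda>1$.

If not, then $\cA\subset\{Q_Y,Q_Z\}$, again by \eqref{E:thick}. We bound $h(X)$, $h(Y)$, $h(Z)$, $h(W)$ by the functions $\rho$ of the sets $\{Q_X\}$, $\cA\cap\{Q_Y\}$, $\cA\cap\{Q_Z\}$, $\{Q_W\}$, respectively. The result is $R\le1+2\sigma-4\eps-2\eps|\cA|\le\Lambda$.

\subsubsection*{Case 3: one half}
The two chosen sides share exactly one part, so
\[
\Lambda=\beta_B(XY)+\rho_{\cA_1}(XZ)+\rho_{\cA_2}(XW).
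\]
Using $\mu(XY\sd B)+\mu(X)=\mu(Y\sd B)+2\mu(X\setminus B)$, we get
\[
\Lambda=\mu(X)+\beta_B(Y)+\mu(Z)+\mu(W)+2\sigma-2\eps(|\cA_1|+|\cA_2|),
\]
where
\[
\sigma=\mu(X\setminus B)+\mu(U_1\setminus XZ)+\mu(U_2\setminus XW)\ \ge\ \mu(U_1\cap U_2\cap B^c).
\]
If $U_1\cap U_2\not\subset B$, then $\sigma>18\eps$ and $\Lambda\ge R$.

Suppose that $U_1\cap U_2\subset B$. Put $\cA_X=\cA_1\cap\cA_2$, and let $\cA_Y$ consist of the members of $\cA_1\cup\cA_2$ that meet $B$. Let $\cA_Z$ and $\cA_W$ consist of the members of $\cA_1$ and of $\cA_2$, respectively, that lie in $B^c$. Since $\cA_X\subset\cA_Y$, the sizes of these four sets add up to $|\cA_1|+|\cA_2|$. We bound $h(Y)$ by Lemma \ref{L:key}, and the other three terms of $R$ by the corresponding functions $\rho$. It then suffices to show that
\[
\mu(U_X\setminus X)+\mu(U_Y\cap B\cap Y)+\mu(U_Z\setminus Z)+\mu(U_W\setminus W)\le\sigma .
\]
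A point of $B^c$ is counted at most once on the left. If it is counted, it lies in $U_1\setminus Z$ or in $U_2\setminus W$, and so it is counted in $\sigma$. A point of $B$ can occur only in the first two terms. If it lies in $Y$, it occurs at most as often as it belongs to $U_1$ and $U_2$, and $\sigma$ counts it that many times. If it lies in $ZW$, it occurs at most once, and then it belongs to $U_1\cap U_2$ and is counted in $\sigma$. If it lies in $X$, it does not occur.

\subsubsection*{Case 4: no halves, and the three chosen sides share a part}
Here
\[
\Lambda=\rho_{\cA_1}(XY)+\rho_{\cA_2}(XZ)+\rho_{\cA_3}(XW)=1+2\sigma-2\eps\sum|\cA_i| ,
\]
where $\sigma=\mu(X)+\mu(U_1\setminus XY)+\mu(U_2\setminus XZ)+\mu(U_3\setminus XW)$. If $U_i$ meets $U_j$ for some $i\ne j$, then $\sigma\ge\mu(U_i\cap U_j)>18\eps$ and $\Lambda>1$. If the $U_i$ are disjoint, then
\[
\mu(U_1\setminus Y)+\mu(U_2\setminus Z)+\mu(U_3\setminus W)\le\sigma ,
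\]
and so $R\le\mu(X)+\rho_{\cA_1}(Y)+\rho_{\cA_2}(Z)+\rho_{\cA_3}(W)\le\Lambda$.

\subsubsection*{Case 5: no halves, and the three chosen sides share no part}
Here
\[
\Lambda=\rho_{\cA_1}(YZ)+\rho_{\cA_2}(XZ)+\rho_{\cA_3}(XY)=2\mu(XYZ)+2\sigma-2\eps\sum|\cA_i| ,
\]
where $\sigma=\mu(U_1\setminus YZ)+\mu(U_2\setminus XZ)+\mu(U_3\setminus XY)$. As $h(W)=h(XYZ)$, we have $R\le2\mu(XYZ)$. If $U_1\cap U_2\cap U_3\ne\varnothing$, then $\sigma>18\eps$ and we are done.

Otherwise put
\[
\cA_X=\cA_2\cap\cA_3,\quad \cA_Y=\cA_1\cap\cA_3,\quad \cA_Z=\cA_1\cap\cA_2,\quad \cA=\cA_1\cup\cA_2\cup\cA_3 .
\]
The sizes of these sets add up to $\sum|\cA_i|$, and $U_X$, $U_Y$, $U_Z$ are disjoint. By Lemma \ref{L:large}, $h(W)\le\rho_\cA(XYZ)$. So it suffices to show that
\[
\mu(U_X\setminus X)+\mu(U_Y\setminus Y)+\mu(U_Z\setminus Z)+\mu(U\cap W)\le\sigma .
\]
A point of $W$ that lies in exactly $j$ of $U_1,U_2,U_3$ is counted at most $j$ times on the left, and $j$ times in $\sigma$. A point of $X$ is counted at most once on the left, and then it lies in $U_1\setminus YZ$. Points of $Y$ and $Z$ are treated in the same way. This completes the proof.\qed

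\section{Proof of Theorem \ref{T:eff}}

For a non-crossing perfect matching of $[n]$, the product of the differences $x_i-x_j$ over its pairs is an invariant of weight $1$. Its lexicographically leading monomial records the smaller element of each pair, and this determines the matching. So the invariants of weight $1$, together with $0$, form a vector space of dimension at least
\[
\frac1{n/2+1}\binom n{n/2}\ \ge\ \frac{2^n}{(n+1)^2}.
\]

The condition $h_P(X)\le r$ says that the coefficient of $\prod_{i\in S}x_i$ in $P$ vanishes whenever $|S\cap X|<(|X|-rn)/2$. By Hoeffding's inequality \cite{Hoe}, there are at most $2^ne^{-r^2n/2}$ such sets $S$. The hypothesis on $|\mathcal X|$ therefore gives an invariant $P$ with $h_P(X)\le r$ for all $X\in\mathcal X$. Since $h_P$ is symmetric and Lipschitz, $h_P\le h$. Now apply Lemma \ref{L:sections}(1).\qed

\section{Proof of Theorem \ref{T:main}}

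Let $k$ have characteristic $p>0$, and let $n\ge2^{40}\log p$ be even. Let $Q$ be the least power of $p$ with $Q\ge n/\delta$, and put $q=Q^5$. Then
\begin{equation}\label{E:Q}
\log Q<\log p+\log(2^{13}n)\le2^{-40}n+2^{-34}n<2^{-33}n .
\end{equation}

\subsection{Main construction}

\begin{lemma}\label{L:curve}
There are polynomials $x_1,\dots,x_n\in k[T]$, two elements $a\ne b$ of $k$, and distinct $t_0,\dots,t_L\in\FF_q$ with $L\ge1$, such that:
\begin{enumerate}
\item $\deg x_i\le(\frac12+\delta)L$ for all $i$;
\item $x_i(t_j)\in\{a,b\}$ for all $i$ and $j$;
\item the sets $A=\{i\mid x_i(t_0)=a\}$ and $B_j=\{i\mid x_i(t_j)=a\}$, for $1\le j\le L$, have size $n/2$ and are almost independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the $\FF_q$-span of the monomials $T^{e_0+e_1Q+\cdots+e_4Q^4}$ with all $e_j\in\{0,1\}$. Let $H\subset\mathcal M$ be the $\FF_Q$-subspace of polynomials that map $\FF_q$ into $\FF_Q$. Raising to the $Q$-th power permutes these monomials as functions on $\FF_q$. So for $u\in\mathcal M$, the function $\operatorname{Tr}_{\FF_q/\FF_Q}\circ\, u$ is given by an element of $H$.

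Given distinct $s,s_0,\dots,s_4\in\FF_q$, apply this to
\[
u=c\prod_{j=0}^4\bigl(T^{Q^j}-s_j^{Q^j}\bigr),\qquad c\in\FF_q .
\]
We obtain elements of $H$ that vanish at $s_0,\dots,s_4$ and take any prescribed value of $\FF_Q$ at $s$. Hence the values of a uniformly random $y\in H$ at any six distinct points are independent and uniform in $\FF_Q$.

Define
\[
\begin{array}{lll}
\phi(v)=v^{(Q-1)/2}, & (a,b)=(1,-1), & \text{if $p$ is odd},\\[2pt]
\phi(v)=v+v^2+v^4+\cdots+v^{Q/2}, & (a,b)=(0,1), & \text{if $p=2$}.
\end{array}
\]
On $\FF_Q$, the polynomial $\phi$ takes the values $a$ and $b$ equally often, and takes another value at most once. Choose $y_1,\dots,y_{n/2}\in H$ independently and uniformly, and put
\[
x_i=\phi(y_i),\qquad x_{i+n/2}=a+b-\phi(y_i)\qquad(1\le i\le n/2).
\]

Call $t\in\FF_q$ \emph{good} if all $x_i(t)$ lie in $\{a,b\}$. The expected number of points that are not good is at most $qn/(2Q)\le\delta q/2$. So with probability at least $\frac12$ there are at least $(1-\delta)q$ good points.

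For $t\in\FF_q$ let $C_t=\{i\mid x_i(t)=a\}$. This set has size $n/2$ if $t$ is good. Consider an intersection of $j\le6$ sets $C_t$ or $C_t^c$, for distinct values of $t$. Its measure is an average of $n/2$ independent random variables with values in $[0,1]$. The mean is within $3/Q<\delta/2$ of $2^{-j}$. By Hoeffding's inequality, the measure differs from $2^{-j}$ by more than $\delta$ with probability at most $2e^{-n\delta^2/4}$. There are fewer than $q^6/4$ such intersections, and $q^6<e^{n\delta^2/4}$ by \eqref{E:Q}. So with probability greater than $\frac12$, none of them deviates by more than $\delta$.

Fix a choice for which both events occur, and let $t_0,\dots,t_L$ be the good points. Then (2) and (3) hold. Since $L\ge(1-\delta)q-1$ and $Q\ge n/\delta$, we also have
\[
\deg x_i\le\frac Q2\cdot\frac{q-1}{Q-1}\le\bigl(\tfrac12+\delta\bigr)L .\qedhere
\]
\end{proof}

From now on, $A,B_1,\dots,B_L$ are the sets of Lemma \ref{L:curve}.

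\subsection{Vanishing at the $B_j$ forces vanishing at $A$}

\begin{prop}\label{P:mult}
Every invariant $P$, of any weight, satisfies
\[
h_P(A)\le\frac14+\frac\delta2+\max_{1\le j\le L}h_P(B_j).
\]
\end{prop}

\begin{proof}
Let $m$ be the weight and let $r$ be the maximum on the right. Write $x(T)=(x_1(T),\dots,x_n(T))$, and let $\nu_j$ be the multiplicity of $P$ at $x(t_j)$. By Lemma \ref{L:hP},
\[
\nu_0=mn\bigl(\tfrac12-h_P(A)\bigr),\qquad \nu_j\ge mn\bigl(\tfrac12-r\bigr)\quad(j\ge1).
\]

Let $P'$ be a Hasse derivative of $P$, of least possible order $\nu$, such that $P'(x(T))\ne0$. One exists because some Hasse derivative is a non-zero constant. All Hasse derivatives of smaller order vanish at $x(t_0)$, so $\nu_0\ge\nu$.

The polynomial $P'(x(T))$ has degree at most $\frac{mn}2(\frac12+\delta)L$, and it vanishes at $t_j$ to order at least $\nu_j-\nu$. Therefore
\[
L\Bigl(mn\bigl(\tfrac12-r\bigr)-\nu\Bigr)\le\frac{mn}2\bigl(\tfrac12+\delta\bigr)L .
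\]
Thus $\nu_0\ge\nu\ge mn(\frac14-\frac\delta2-r)$, which is the assertion.
\end{proof}

\subsection{An even number of points}\label{S:even}

Let $h$ be the function \eqref{E:h} attached to our list, and let $D=D(h)$. This divisor is F-nef by Proposition \ref{P:Fnef}.

It is also $\QQ$-linearly equivalent to an effective divisor. To see this, apply Theorem \ref{T:eff} with $r=1/5$, taking $\mathcal X$ to consist of the halves and the unions of between one and six quarters. The lower bound on $h$ holds because $\frac14-\delta-12\eps>\frac15$. We have $|\mathcal X|\le q^{13}$, and $(n+1)^2q^{13}<e^{n/50}$ by \eqref{E:Q}.

For rational $0\le\tau\le\eps/2$, put $h_\tau=(1-\tau)h+\tau g$, with $g$ as in \eqref{E:g}. Then
\[
h_\tau(A)\ge\frac12-\frac\tau2,\qquad h_\tau(B_j)\le\frac14-\eps+\frac\tau2 .
\]
Let $E\sim_\QQ D(h_\tau)$ be effective, and let $P$ be the invariant given by Lemma \ref{L:sections}(2). Since $E$ is effective, $h_P(B_j)\le h_\tau(B_j)$ for all $j$. By Proposition \ref{P:mult}, the coefficient of $\Delta_A$ in $E$ is
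\[
h_\tau(A)-h_P(A)\ \ge\ \eps-\tau-\frac\delta2\ >\ 0 .
\]

Hence there is a rational $s_0>0$ such that $\Delta_A$ is fixed for $D+s\kappa$, for all rational $0\le s\le s_0$. For $s>0$ these divisors are big and F-ample.

Since $\Delta_A$ is fixed for $D+s_0\kappa$, it is fixed for every rational class $D'$ such that $D+s_0\kappa-D'$ is ample. This is an open condition, and it holds for $D'=D+s\kappa$ with $0\le s<s_0$. So these classes lie outside the closure of the movable cone. This proves Theorem \ref{T:main} for even $n$.

\subsection{An odd number of points}\label{S:odd}

Keep $n$ and $D$ as above, and let $\pi\colon\M_{0,n+1}\to\M_{0,n}$ be the forgetful map. For rational $s>0$, the divisor $\pi^*D+s\kappa$ is big and F-ample. It is enough to show that, for every rational class $D'$ close to $\pi^*D$, one of the two components of $\pi^{-1}(\Delta_A)$ is fixed.

Suppose that neither is. Then some effective $E\sim_\QQ D'$ contains neither component, so it meets the fiber over a general point of $\Delta_A$ in a finite set. Let $\Theta$ be a general member of a very ample linear system, chosen independently of $D'$, and let $d$ be its degree on the fibers of $\pi$. Then $\Theta$ misses this finite set. The divisor $\frac1d\pi_*(E\cdot\Theta)$ is therefore effective and does not contain $\Delta_A$. Its class is $\frac1d\pi_*(D'\cdot\Theta)$, which tends to $D$ as $D'$ tends to $\pi^*D$. This contradicts \S\ref{S:even}, and the proof of Theorem \ref{T:main} is complete.\qed

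\begin{remark}
By the last assertion of Proposition \ref{P:Fnef}, the divisor $D$ has degree zero on every F-curve in $\Delta_A$. So the restriction of $D+s\kappa$ to $\Delta_A$ is ample for $s>0$. The fixed component thus contains no curve of negative degree. The restricted line bundle has many sections, but for $s\le s_0$ no non-zero one extends to $\M_{0,n}$.
\end{remark}

\subsection{Proof of Corollary \ref{C:sym}}

By \cite[Theorem 4.2]{FM}, every F-nef divisor on $\M_{0,n}$ is the pullback of an $S_N$-invariant F-nef divisor on some $\M_{0,N}$, under a map $att\colon\M_{0,n}\to\M_{0,N}$ that attaches fixed rational tails. Write the divisor of \S\ref{S:even} as $D=att^*\mathcal D$. The pullback does not depend on the tails, so we may take them maximally degenerate. Then $att(\Delta_A)$ is a closed boundary stratum of positive dimension, and it contains F-curves.

Comparing degrees on F-curves gives $att^*\kappa=\kappa$. For rational $0<s\le s_0$, every section of a multiple of the symmetric F-ample divisor $\mathcal D+s\kappa$ therefore vanishes on $att(\Delta_A)$.\qed

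\end{document}
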